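\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cp}{\mathcal{C}_{\mathrm{p}}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Zero-Error Capacity of Multiple-Access Channels with Partial Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-user channel has partial feedback if only one sender sees the output. It is shown
that the zero-error capacity region of the binary adder channel with partial feedback
equals Dueck's region for complete feedback. In particular, the sum rate $1.5794$ is
achievable with a single feedback link. More generally, both zero-error regions are
determined for every channel in which the first user can recover the input of the second
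from its own input and the output. With vanishing error, the two regions of such a channel
are known to coincide. With zero error they coincide if recovery is possible in both
directions, and an example shows that they can differ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A two-user \emph{multiple-access channel} has finite input alphabets $\cX_1,\cX_2$ and a
finite output alphabet $\cY$. When the users send $a\in\cX_1$ and $b\in\cX_2$, the receiver
gets a letter from a nonempty set $\Gamma(a,b)\subset\cY$. The \emph{binary adder channel}
has $\cX_1=\cX_2=\{0,1\}$ and $\Gamma(a,b)=\{a+b\}$, with addition in $\mathbb{Z}$. In a code
of length $n$, user $i$ has a message $w_i\in[M_i]$ and sends the letter
\[ f_{i,t}(w_i,y_1,\ldots,y_{t-1}) \]
at time $t$, where $y_1,y_2,\ldots$ are the outputs. This is \emph{complete feedback}. The
feedback is \emph{partial} if the letters of user~2 depend on $w_2$ only. A code is
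\emph{zero-error} if no output word can arise from two different pairs $(w_1,w_2)$, and its
\emph{rates} are $n^{-1}\log M_1$ and $n^{-1}\log M_2$. Logarithms are to base $2$.

The \emph{zero-error capacity region} is the closure of the set of nonnegative pairs
$(R_1,R_2)$ that are dominated by the rates of some zero-error code. We denote it by $\Cc$
for complete feedback and by $\Cp$ for partial feedback, so that $\Cp\subset\Cc$. Two
conditions on the channel will be considered:
\begin{align}
\Gamma(a,b)\cap\Gamma(a,b')&=\emptyset \quad\text{for all $a$ and all $b\neq b'$},
\tag{A}\label{A}\\
\Gamma(a,b)\cap\Gamma(a',b)&=\emptyset \quad\text{for all $b$ and all $a\neq a'$}.
\tag{B}\label{B}
\end{align}
Under \eqref{A}, user~1 can recover the letter of user~2 from its own letter and the
output, and \eqref{B} is the same statement with the roles reversed. The adder channel
satisfies both, as does the union channel, whose output is the unordered set $\{a,b\}$.

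When the probability of error is only required to tend to zero, these channels are well
understood. Gaarder and Wolf \cite{GW} discovered that feedback raises the sum capacity of
the binary adder channel above $3/2$. Cover and Leung \cite{CL} gave a general achievable
region, and Willems \cite{W1} proved it optimal under \eqref{A}. Willems and van der Meulen
\cite{WM} showed that this region is already achievable with partial feedback. Under
\eqref{A} the second feedback link is therefore useless. For the binary adder channel the
common sum capacity is $1.5822\ldots$ \cite{W2}.

Less is known for zero error. Shannon \cite{S} found the feedback capacity for a single
user, and Dueck \cite{D} determined $\Cc$ under \eqref{A} and \eqref{B}. For the binary adder
channel, Belokopytov and Luzgin \cite{BL,B} evaluated the largest sum rate in Dueck's region
as $1.5794\ldots$; see \cite{JPV} for later work. Zhang, Berger, and Massey \cite{ZBM}
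constructed zero-error codes for this channel with partial feedback and obtained an inner
bound on $\Cp$. To our knowledge, $\Cp$ has remained undetermined, and no code with partial
feedback was known to have sum rate above $3/2$. Table~\ref{table} shows the sum
capacities, with the entry supplied by the present work in boldface.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
Feedback & Vanishing error & Zero error\\
\hline\hline
None & $3/2$ & at most $3/2$\\
Partial & $1.5822\ldots$ & $\mathbf{1.5794\ldots}$\\
Complete & $1.5822\ldots$ & $1.5794\ldots$\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Sum capacities of the binary adder channel.}
\label{table}
\end{table}

The problem also has a formulation in combinatorial search. Each of two piles, of $M_1$ and
$M_2$ coins, contains one counterfeit coin, and a weighing reports how many counterfeit
coins are on the scale. A sequential strategy for finding both coins is a zero-error code
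for the binary adder channel with complete feedback. The feedback is partial when the coins
taken from the second pile have to be announced for all weighings in advance.

Here it is shown that $\Cp=\Cc$ under \eqref{A} and \eqref{B}, which settles the problem
for the binary adder channel. We then drop \eqref{B} and determine both $\Cp$ and $\Cc$ for
the whole class of channels treated by Willems. The two formulas differ in the order of two
quantifiers. The difference is real: the theorem of Willems and van der Meulen has no
zero-error analogue under \eqref{A} alone.

Section~\ref{sect:both} contains the proof that one feedback link suffices under
\eqref{A} and \eqref{B}. The formulas for channels satisfying only \eqref{A} are proved in
Section~\ref{sect:one}. Specific channels, including the binary adder channel and the
separating example, are treated in Section~\ref{sect:channels}, and
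Section~\ref{sect:con} lists some remaining questions.

\section{One Feedback Link Suffices}
\label{sect:both}

We begin with some conventions. From now on \eqref{A} is assumed. We also assume that there
are letters $a_0,a_1,b_0$ with
\begin{equation}\label{nondeg}
\Gamma(a_0,b_0)\cap\Gamma(a_1,b_0)=\emptyset .
\end{equation}
Thus user~1 can send one bit per channel use without error while user~2 repeats $b_0$. If
\eqref{nondeg} fails, then any two messages of user~1 can produce the same output word, and
$\Cp=\Cc=\{0\}\times[0,\log|\cX_2|]$. Define
\[ S(b,y):=\{a\in\cX_1\colon y\in\Gamma(a,b)\}. \]

The \emph{joint type} of several words of length $m$ is the empirical distribution of their
tuples of letters. We use the following standard facts \cite[Chapter~2]{CK}. The number of
joint types is polynomial in $m$. Given a word $y$ and a joint type $Q$ of $(Z,Y)$ whose
$Y$-marginal is the type of $y$, the number of words $z$ such that $(z,y)$ has type $Q$ lies
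between $(m+1)^{-c}2^{mH(Z|Y)}$ and $2^{mH(Z|Y)}$. Here $c$ depends only on the alphabets,
and $Y$ may be constant.

The idea of the construction is as follows. The messages are sent in blocks, and after each
block the receiver holds a list of candidates. With complete feedback both users know this
list and can cooperate to shorten it, but now user~2 does not know it. Instead, user~2
chooses its codebook for the next block as a random function of its own earlier messages.
By \eqref{A}, user~1 can follow this choice. By \eqref{B}, different candidates on the list
have different messages for user~2, so they predict independent codebooks. The next output
block therefore eliminates them independently, and the resulting concentration is strong
enough to cover all output words at once. At the end, user~1 sends the position of the true
messages in the list.

Cooperating through an earlier message of the uninformed user is the idea of Willems and van
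der Meulen \cite{WM}, in the block Markov framework of \cite{CL}. List reduction by
feedback is also classical; see for instance \cite{A}. We need two lemmas, the first of
which is a form of Chernoff's bound.

\begin{lemma}\label{chernoff}
Let $X$ be a sum of independent random variables with values in $[0,K]$, and let $s>0$. Then
$X\le 2\,\E X+sK$ with probability at least $1-2^{-s}$.
\end{lemma}

\begin{proof}
We may assume $K>0$. Since $2^x\le 1+x$ on $[0,1]$, we have
$\E\,2^{X/K}\le e^{\E X/K}\le 2^{2\E X/K}$. Now apply Markov's inequality.
\end{proof}

The second lemma underlies all converse statements. Fix a zero-error code of length $n$. A
\emph{history} of length $t$ is a sequence $z=(b_1,y_1,\ldots,b_t,y_t)$ with $b_j\in\cX_2$
and $y_j\in\cY$. Let
\begin{align*}
W_1(z)&:=\{w_1\colon f_{1,j}(w_1,y_1,\ldots,y_{j-1})\in S(b_j,y_j)\text{ for all }j\le t\},\\
W_2(z)&:=\{w_2\colon f_{2,j}(w_2,y_1,\ldots,y_{j-1})=b_j\text{ for all }j\le t\},
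\end{align*}
and call $z$ \emph{possible} if both sets are nonempty. For a possible $z$ with $t<n$, let
$p_z$ be the distribution of the next letter of user~1 when $w_1$ is uniform on $W_1(z)$.
Define $r_z$ in the same way for user~2. Appending $(b,y)$ to $z$ multiplies $|W_1|$ by
$p_z(S(b,y))$ and $|W_2|$ by $r_z(b)$.

\begin{lemma}\label{history}
Let $(X_{2,1},Y_1,\ldots,X_{2,n},Y_n)$ be a random possible history, and let $Z_t$ be its
initial part of length $t-1$. Then
\[
\sum_{t=1}^n\E\bigl[-\log p_{Z_t}(S(X_{2,t},Y_t))\bigr]=\log M_1,\qquad
\sum_{t=1}^n\E\bigl[-\log r_{Z_t}(X_{2,t})\bigr]=\log M_2,
\]
and
\[
\sum_{t=1}^n\bigl(H(X_{2,t},Y_t\mid Z_t)-H(Y_t)\bigr)\le 0 .
\]
\end{lemma}

\begin{proof}
If $z$ is a possible history of length $n$, then every pair in $W_1(z)\times W_2(z)$ can
produce its output word. Both sets are therefore singletons, and the two identities follow
by telescoping. The output word determines $w_2$, and hence also the letters of user~2. So
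the entropy of the whole history is $H(Y_1,\ldots,Y_n)\le\sum_t H(Y_t)$, and the chain rule
gives the inequality.
\end{proof}

We now describe Dueck's region. An \emph{input law} $P$ consists of a distribution $P_U$ on
a finite set and, for each element $u$ of that set, distributions $p_u$ on $\cX_1$ and $r_u$
on $\cX_2$. A \emph{coupling} of $P$ is a distribution $Q$ of $(U,X_1,X_2,Y)$ such that
\[
Q(u,a)=P_U(u)p_u(a),\qquad Q(u,b)=P_U(u)r_u(b),\qquad Y\in\Gamma(X_1,X_2)
\text{ almost surely}.
\]
The inputs need not be conditionally independent. Under \eqref{B}, $X_1$ is a function of
$(X_2,Y)$, so that
\begin{equation}\label{Delta}
\Delta(Q):=H(X_2,Y\mid U)-H(Y)=H(U,X_1,X_2\mid Y)-H(U).
\end{equation}
We call $P$ \emph{admissible} if $\Delta(Q)\le0$ for all its couplings. Let $\mathcal{D}$ be
the closure of the set of pairs with $0\le R_i\le H(X_i\mid U)$, $i=1,2$, for some
admissible $P$. The equality $\Cc=\mathcal{D}$ is due to Dueck \cite{D}. The new part of the
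following theorem is the inclusion $\mathcal{D}\subset\Cp$, but we give the short converse
as well.

\begin{theorem}\label{mainT}
If the channel satisfies \eqref{A} and \eqref{B}, then $\Cp=\Cc=\mathcal{D}$.
\end{theorem}

\begin{proof}
We first show that $\mathcal{D}\subset\Cp$. Let $P$ be admissible. Choose input laws
$P^m\to P$ whose distributions of $(U,X_1)$ and $(U,X_2)$ are types of length $m$. Every
limit point of couplings of the $P^m$ is a coupling of $P$. By compactness,
$\Delta(Q)\le o(1)$ uniformly over the couplings $Q$ of $P^m$.

Let $T$ be the set of words $u$ of type $P^m_U$. For $u\in T$, let $T_i(u)$ be the set of
words $x\in\cX_i^m$ such that $(u,x)$ has the type that $P^m$ prescribes for $(U,X_i)$. The
size $K_i$ of this set does not depend on $u$, and $\log K_i=mH(X_i\mid U)+o(m)$. Fix
bijections $\varphi_i^u\colon[K_i]\to T_i(u)$. For $y\in\cY^m$, let $N(u,y)$ be the number
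of pairs in $T_1(u)\times T_2(u)$ that can produce $y$. By \eqref{B} we have
$N(u,y)\le K_2$. For each such pair $(x_1,x_2)$, the joint type of $(u,x_1,x_2,y)$ is a
coupling of $P^m$. Counting by types and using \eqref{Delta}, we obtain
\begin{equation}\label{average}
\frac1{|T|}\sum_{u\in T}N(u,y)\le A\quad\text{for all }y\in\cY^m,
\qquad\text{where } 1\le A=2^{o(m)} .
\end{equation}

The message of user $i$ is a word $(w_{i,1},\ldots,w_{i,B})\in[K_i]^B$, where $B=m$. For
every $j<B$ and every $h\in[K_2]^j$, choose $u(h)\in T$ uniformly and independently. In
block $j$, user $i$ sends
\[ \varphi_i^{u(h)}(w_{i,j}),\qquad\text{where } h=(w_{2,1},\ldots,w_{2,j-1}). \]
User~2 needs no feedback for this. User~1 knows $h$ by induction, since after each block it
recovers the word sent by user~2 and inverts $\varphi_2^{u(h)}$.

For output blocks $y_1,\ldots,y_j\in\cY^m$, let $L_j=L(y_1,\ldots,y_j)$ be the set of those
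$(w_{2,1},\ldots,w_{2,j})$ that can produce these blocks together with some
$(w_{1,1},\ldots,w_{1,j})$. By \eqref{B}, the latter word is unique. Hence $|L_j|$ is the
number of message pairs that are consistent with the outputs, and
\[ |L_j|=\sum_{h\in L_{j-1}}N(u(h),y_j),\qquad |L_0|=1 . \]
For fixed output blocks, $L_{j-1}$ depends only on the words $u(h)$ with $h$ of length less
than $j-1$. Conditionally on these words, the summands are independent and lie in
$[0,K_2]$. Lemma~\ref{chernoff} and \eqref{average} show that
\begin{equation}\label{recursion}
|L_j|\le 2A\,|L_{j-1}|+sK_2
\end{equation}
with probability at least $1-2^{-s}$. There are at most $B|\cY|^{mB}$ sequences of output
blocks to consider. So for some $s=O(mB)$ there is a choice of the words $u(h)$ for which
\eqref{recursion} holds for all of them. Fix such a choice. Then for every output,
\[ |L_B|\le(2A)^B(1+sK_2)=2^{o(mB)} . \]
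After block $B$, user~1 knows the outputs and both messages. By \eqref{nondeg} it can send
the position of the true pair in $L_B$ in $o(mB)$ further channel uses. The resulting code
is zero-error, has length $(1+o(1))mB$, and has rates tending to $H(X_i\mid U)$.

It remains to show that $\Cc\subset\mathcal{D}$. Given a zero-error code, we build a random
possible history one step at a time. Once $Z_t$ has been defined, let $P_t$ be the input
law with $U=Z_t$ and with the distributions $p_z,r_z$. Choose a coupling $Q_t$ of $P_t$ that
maximizes $\Delta$, and use it to append $(X_{2,t},Y_t)$. The history stays possible, and
Lemma~\ref{history} gives
\[
\sum_t H(X_{i,t}\mid Z_t)=\log M_i\quad(i=1,2),\qquad \sum_t\Delta(Q_t)\le0 .
\]
Let $P$ be the input law with $U=(I,Z_I)$, where $I$ is uniform on $[n]$. A coupling $Q$ of
$P$, conditioned on $I=t$, is a coupling of $P_t$. Since $H(Y)\ge H(Y\mid I)$, it follows
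that $\Delta(Q)\le n^{-1}\sum_t\Delta(Q_t)\le0$. Thus $P$ is admissible, and the entropies
$H(X_i\mid U)$ are the rates of the code.
\end{proof}

In this code user~1 consults the outputs only at the ends of blocks, that is, $O(\sqrt n)$
times. Condition \eqref{B} ensured that each block delivers a fixed amount of the message of
user~1 once the message of user~2 is known. Without \eqref{B} this amount depends on the
behavior of the channel, and the users can gain by reacting to it.

\section{A General Capacity Theorem}
\label{sect:one}

In this section \eqref{B} is not assumed. A \emph{design} $P$ consists of a distribution
$P_{UV}$ on a product of two finite sets, distributions $r_u$ on $\cX_2$, and distributions
$p_{uv}$ on $\cX_1$. A \emph{response} to $P$ is a distribution $Q$ of $(U,V,X_2,Y)$ such
that
\[
Q(u,v)=P_{UV}(u,v),\qquad Q(u,b)=P_U(u)r_u(b),\qquad p_{UV}(S(X_2,Y))>0
\text{ almost surely}.
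\]
The responses form a nonempty compact set. Define
\[
D(Q):=\E\bigl[-\log p_{UV}(S(X_2,Y))\bigr],\qquad
\Delta(Q):=H(X_2,Y\mid U,V)-H(Y),
\]
and for $\theta\in[0,1]$ let
\[ F_\theta(P):=\min_Q\,\bigl(D(Q)-\theta\Delta(Q)\bigr). \]
Informally, $D$ measures the progress of user~1, and $\Delta$ measures the growth of the
uncertainty about the message of user~2. The parameter $\theta$ is the exchange rate between
the two. The users will adjust it from block to block, in the spirit of Blackwell's
approachability theorem \cite{Bl}. The next lemma gives the rule for doing so. Its proof is
the usual exponential weights argument for specialists \cite{FSSW}.

\begin{lemma}\label{weights}
Let $C\ge1$, $\eta\ge0$, and $B\ge4C^2$. There is a rule that chooses $\theta_j\in[0,1]$ as
a function of the real pairs $(\alpha_i,\delta_i)$, $i<j$, and has the following property. If
$|\alpha_j|,|\delta_j|\le C$ and $\alpha_j+\theta_j\delta_j\le\eta$ for all $j\le B$, then
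for all integers $0\le\sigma\le\tau\le B$,
\[
G_{\sigma,\tau}:=\sum_{\sigma<j\le B}\alpha_j+\sum_{\tau<j\le B}\delta_j
\le\eta B+\sqrt B\,\bigl(4C^2+2\ln(B+1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\beta=B^{-1/2}$. For each pair $e=(\sigma,\tau)$, put
\[
g_j(e)=\mathbf 1_{\sigma<j}\,\alpha_j+\mathbf 1_{\tau<j}\,\delta_j,\qquad
\omega_j(e)=\exp\Bigl(\beta\sum_{i\le j}g_i(e)\Bigr),\qquad \Omega_j=\sum_e\omega_j(e).
\]
Let $\Omega'$ and $\Omega''$ be the sums of $\omega_{j-1}(e)$ over the pairs with
$\sigma<j$ and with $\tau<j$, respectively. Then $0<\Omega''\le\Omega'$, and we take
$\theta_j=\Omega''/\Omega'$. With this choice,
\[
\sum_e\omega_{j-1}(e)g_j(e)=\Omega'(\alpha_j+\theta_j\delta_j)\le\eta\,\Omega_{j-1}.
\]
We have $|\beta g_j(e)|\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$. Hence
$\Omega_j\le(1+\beta\eta+4\beta^2C^2)\Omega_{j-1}$. The lemma follows from
$\Omega_0\le(B+1)^2$ and $\beta G_{\sigma,\tau}\le\ln\Omega_B$.
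\end{proof}

\begin{theorem}\label{generalT}
Suppose that the channel satisfies \eqref{A} and \eqref{nondeg}. Then $\Cc$ is the closure
of the set of nonnegative pairs $(R_1,R_2)$ such that for every $\theta\in[0,1]$ there is a
design $P_\theta$ with
\begin{equation}\label{region}
F_\theta(P_\theta)\ge R_1\qquad\text{and}\qquad H(X_2\mid U)\ge R_2 .
\end{equation}
The region $\Cp$ has the same description, with the additional requirement that the
distribution of $(U,X_2)$ be the same for all $\theta$.
\end{theorem}

\begin{proof}
\emph{Converse.} Fix a zero-error code and $\theta$, and build a random possible history as
before. Given $Z_t$, let $P_t$ be the design with the distributions $p_z,r_z$ and the
following choice of $(U,V)$. For complete feedback, $U=Z_t$ and $V$ is constant. For partial
feedback, $U=(X_{2,1},\ldots,X_{2,t-1})$ and $V=(Y_1,\ldots,Y_{t-1})$; in this case $r_z$ is
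indeed a function of $U$. Append $(X_{2,t},Y_t)$ according to a response $Q_t$ that attains
$F_\theta(P_t)$. The history stays possible. By Lemma~\ref{history},
\[
\sum_tF_\theta(P_t)=\sum_tD(Q_t)-\theta\sum_t\Delta(Q_t)\ge\log M_1,
\]
and the entropies $H(X_2\mid U)$ of the designs $P_t$ add up to $\log M_2$. Let $P_\theta$
be the uniform mixture of the $P_t$, with the time index $I$ included in $U$. A response to
$P_\theta$, conditioned on $I=t$, is a response to $P_t$, and $H(Y)\ge H(Y\mid I)$. Hence
$F_\theta(P_\theta)\ge n^{-1}\sum_tF_\theta(P_t)$, and the rates of the code satisfy
\eqref{region}. With partial feedback, $(X_{2,1},\ldots,X_{2,n})$ is distributed as the
codeword of a uniform message of user~2. So the distribution of $(U,X_2)$ does not depend on
$\theta$.

\smallskip
\emph{Parameters.} Now suppose that designs satisfying \eqref{region} are given. Fix
$\varepsilon>0$ and a finite set $\Theta\subset[0,1]$ within distance $\varepsilon$ of every
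point of $[0,1]$. For $\theta\in\Theta$, choose designs $P^m_\theta\to P_\theta$ with the
same $p_{uv}$, whose distributions of $(U,V)$ and $(U,X_2)$ are types of length $m$. For
partial feedback, we use the same type of $(U,X_2)$ for all $\theta$. By compactness,
$F_\theta(P^m_\theta)\ge R_1-\varepsilon$ for large $m$. Put
\[
B=m,\qquad K_1=\lfloor2^{mR_1}\rfloor,\qquad K_2=\lceil2^{m(R_2-\varepsilon)}\rceil,\qquad
\eta=\varepsilon\bigl(1+\log(|\cX_2||\cY|)\bigr).
\]
For large $m$ and each word $u$ of the type prescribed by $P^m_\theta$, we can fix $K_2$
distinct words $b\in\cX_2^m$ such that $(u,b)$ has the prescribed joint type. For a response
$Q_j$, write
\[ \alpha_j=R_1-D(Q_j),\qquad \delta_j=\Delta(Q_j). \]
These numbers are bounded in absolute value by a constant $C\ge1$ that does not depend on
$m$, and $|\delta_j|\le\log(|\cX_2||\cY|)$.

\smallskip
\emph{The code.} The message of user $i$ is again a word in $[K_i]^B$. A \emph{node} of
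depth $j$ consists of a word $h\in[K_2]^j$ and output blocks $y_1,\ldots,y_j\in\cY^m$.
Removing the last entries gives its parent. By induction on the depth, we assign to each
node a \emph{profile} $(Q_1,\ldots,Q_j)$, which is empty for the root. For a node $\nu$ of
depth $j-1<B$, we make the following choices.
\begin{enumerate}
\item Apply the rule of Lemma~\ref{weights} to the profile of $\nu$ to obtain $\theta_j$,
and take the design $P^m_\theta$ for the nearest $\theta\in\Theta$.
\item Choose a uniformly random word $u$ of the prescribed type. Then choose $v$ uniformly
among the words for which $(u,v)$ has the prescribed joint type.
\item For every $w\in[K_1]^j$, choose a word $x(\nu,w)\in\cX_1^m$ with independent letters,
the $l$th of which has distribution $p_{u_lv_l}$.
\end{enumerate}
All choices are made independently, with one exception: for partial feedback, nodes with the
same $h$ use the same $u$. This is possible because the type of $u$ does not depend on
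$\theta$.

If $\nu$ describes the first $j-1$ blocks, then in block $j$ user~1 sends
$x(\nu,(w_{1,1},\ldots,w_{1,j}))$ and user~2 sends the word $b$ with number $w_{2,j}$ in the
list fixed for $u$. The profile of the child given by $w_{2,j}$ and $y_j$ is obtained by
appending the joint type $Q_j$ of $(u,v,b,y_j)$. If $Q_j$ is not a response to $P^m_\theta$,
then this child cannot occur, and we discard it together with its descendants. Otherwise,
\begin{equation}\label{step}
\alpha_j+\theta_j\delta_j\le R_1-F_\theta(P^m_\theta)+\varepsilon|\delta_j|\le\eta .
\end{equation}
User~1 always knows the current node, by \eqref{A}. With complete feedback user~2 knows it
too, and with partial feedback it needs only $h$.

\smallskip
\emph{The size of the list.} For a node $\nu$ of depth $j$, let $k(\nu)$ be the number of
words in $[K_1]^j$ that can produce its output blocks together with its word $h$. Fix
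$y_1,\ldots,y_B$ and a profile $(Q_1,\ldots,Q_B)$. Let $\mathcal N_j$ be the set of nodes
with outputs $y_1,\ldots,y_j$ and profile $(Q_1,\ldots,Q_j)$. Let $c_j$ be the sum and
$\kappa_j$ the maximum of $k(\nu)$ over $\mathcal N_j$, both being $0$ if this set is empty.
Thus $c_0=\kappa_0=1$. We condition on the choices made at depths less than $j-1$. They
determine $\mathcal N_{j-1}$ and the values of $k$ on it.

Let $\nu\in\mathcal N_{j-1}$. Given its words $u$ and $v$, the value of $k$ at a child in
$\mathcal N_j$ is a sum of $K_1k(\nu)$ independent indicators, each of mean
\[ \prod_{l=1}^m p_{u_lv_l}\bigl(S(b_l,y_{j,l})\bigr)=2^{-mD(Q_j)} . \]
At most $2^{mH(U,V,X_2\mid Y)}$ triples $(u,v,b)$ have joint type $Q_j$ with $y_j$, and
$(u,v)$ is uniform on a set of size at least $(m+1)^{-c}2^{mH(U,V)}$. So the expected number
of children of $\nu$ in $\mathcal N_j$ is at most $(m+1)^c2^{m\delta_j}$. It follows that the
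contribution of $\nu$ to $c_j$ has mean at most $(m+1)^c2^{m(\alpha_j+\delta_j)}k(\nu)$.
This contribution is at most $K_1K_2\kappa_{j-1}$. The nodes in $\mathcal N_{j-1}$ have
distinct words $h$, so their contributions are independent, also for partial feedback.

We apply Lemma~\ref{chernoff} to the value of $k$ at each node, and to each of the sums
$c_j$. There are $2^{O(mB)}$ nodes, output sequences, and profiles. Hence for some $s=O(mB)$
with $s\ge1$ there is a code for which, with $\lambda=2(m+1)^c$,
\begin{align*}
\kappa_j&\le\lambda\,2^{m\alpha_j}\kappa_{j-1}+s,\\
c_j&\le\lambda\,2^{m(\alpha_j+\delta_j)}c_{j-1}+sK_1K_2\,\kappa_{j-1}
\end{align*}
for all $j$, all outputs, and all profiles. Iterating these inequalities gives
\[
\kappa_{\tau-1}\le s\sum_{\sigma=0}^{\tau-1}\lambda^{\tau-1-\sigma}\,
2^{m\sum_{\sigma<j<\tau}\alpha_j}
\]
and
\[
c_B\le\lambda^B2^{mG_{0,0}}+sK_1K_2\sum_{\tau=1}^B\lambda^{B-\tau}\,
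2^{m\sum_{\tau<j\le B}(\alpha_j+\delta_j)}\,\kappa_{\tau-1}.
\]
After substitution, the exponent of the term indexed by $(\sigma,\tau)$ is
$m(G_{\sigma,\tau}-\alpha_\tau)$. By \eqref{step} and Lemma~\ref{weights},
\[
c_B\le(B+1)^2s^2K_1K_2\,\lambda^B\,2^{m(C+\max G_{\sigma,\tau})}\le2^{(\eta+o(1))mB}.
\]
There are only $2^{O(B\log m)}$ profiles. So at most $2^{(\eta+o(1))mB}$ message pairs are
consistent with any sequence of output blocks. User~1 finishes by sending the position of
the true pair in this list, using \eqref{nondeg}. The code is zero-error, and its rates are
at least $(R_i-\varepsilon)/(1+\eta)-o(1)$. Letting $m\to\infty$ and then
$\varepsilon\to0$ completes the proof.
\end{proof}

\section{Specific Channels}
\label{sect:channels}

\subsection{The binary adder channel}

By Theorem~\ref{mainT}, we have $\Cp=\Cc=\mathcal D$ for this channel. We verify directly
that the symmetric point of Belokopytov and Luzgin \cite{BL} belongs to $\mathcal D$. Let $h$
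be the binary entropy function, and put
\[ \ell=\log(2+\sqrt3),\qquad q=\frac12-\frac1{2\ell}=0.23683\ldots . \]
Consider the input law in which $U$ is a uniform bit and, given $U$, each $X_i$ differs from
$U$ with probability $q$. For a coupling $Q$, let
\[ \rho=Q(Y=1),\qquad \xi=Q(X_1\neq U\mid Y\neq1). \]
The expected number of inputs that differ from $U$ is $2q=\rho+2(1-\rho)\xi$. Hence
$\rho<1$ and $(1-\rho)(1-2\xi)=1/\ell$. When $Y=1$, the triple $(U,X_1,X_2)$ takes at most
four values. When $Y\neq1$, it is determined by $Y$ and the event $X_1\ne U$. So
\eqref{Delta} gives
\[ \Delta(Q)\le2\rho+(1-\rho)h(\xi)-1=1-(1-\rho)\bigl(2-h(\xi)\bigr). \]
By concavity of the logarithm,
\[ h(\xi)+(1-2\xi)\ell\le\log\bigl(2^{\ell}+2^{-\ell}\bigr)=2 . \]
Therefore $(1-\rho)(2-h(\xi))\ge(1-\rho)(1-2\xi)\ell=1$, and the input law is admissible.
Both users can thus transmit at rate $h(q)=0.78974\ldots$ with zero error and partial
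feedback. Belokopytov \cite{B} proved that $2h(q)=1.5794\ldots$ is the largest sum rate with
complete feedback. By his result it is also the sum capacity with partial feedback.

\subsection{A channel that needs both links}

Let $\cX_1=\F_2^2$, and let $\cX_2$ be the disjoint union of the set $\F_2^2$ of
\emph{short} letters and the set $\F_2^4$ of \emph{long} letters. For $a=(a',a'')$, define
\[
\Gamma(a,b)=
\begin{cases}
\{(\mathrm{I},a',b),\ (\mathrm{II},a+b)\} & \text{if $b$ is short},\\
\{(\mathrm{III},b)\} & \text{if $b$ is long}.
\end{cases}
\]
This channel satisfies \eqref{A} and \eqref{nondeg}. We claim that
$(1,2)\in\Cc\setminus\Cp$.

With complete feedback, each user sends its next two undelivered bits, user~2 as a short
letter. An output of kind I delivers one bit of user~1 and two bits of user~2. After an
output of kind II, user~2 sends a long letter that repeats its two bits and adds two new
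ones. The receiver then also learns the two bits of user~1. In both cases one bit of user~1
and two bits of user~2 are delivered per channel use, so $(1,2)\in\Cc$.

Now consider a zero-error code of length $n$ with partial feedback. Suppose that the channel
answers every short letter with kind I. Then a codeword of user~2 with $t$ short letters
allows only $2^t$ outputs, so $t\ge\log M_1$. Every codeword of user~2 therefore has at most
$k=\lfloor n-\log M_1\rfloor$ long letters. Suppose instead that the channel answers every
short letter with kind II. Counting the outputs gives
\[ M_1M_2\le\sum_{i=0}^{k}\binom ni2^{2n+2i}. \]
If the rate of user~1 tends to $1$, then $k/n\to0$, and the sum rate is at most $2+o(1)$.
Hence $(1,R_2)\in\Cp$ implies $R_2\le1$, which proves the claim.

For any transition probabilities supported on the sets $\Gamma(a,b)$, the two
vanishing-error regions of this channel coincide by \cite{W1,WM}. The advantage of the
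second link is thus specific to zero error.

\subsection{A single user}

Let $\cX_2=\{b_0\}$. Then $\Delta(Q)=-I(U,V;Y)\le0$, so only $\theta=0$ matters in
\eqref{region}. Theorem~\ref{generalT} gives the capacity
\[ -\log\min_p\max_y\,p(S(b_0,y)), \]
which is Shannon's formula \cite{S}.

\section{Conclusion}
\label{sect:con}

For the binary adder channel, and for every channel satisfying \eqref{A} and \eqref{B},
feedback to either one of the users achieves the entire zero-error feedback region. Under
\eqref{A} alone, the second link allows user~2 to adapt its input distribution to the
behavior of the channel. Theorem~\ref{generalT} shows that this is all it contributes.

Several questions remain. Our codes come from a probabilistic argument, and explicit codes
with partial feedback and sum rate above $3/2$ would be of interest. We have not bounded the
alphabets of $U$ and $V$ in Theorem~\ref{generalT}. Finally, the separating example of
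Section~\ref{sect:channels} is noisy, and we do not know whether $\Cp=\Cc$ for every
deterministic channel that satisfies \eqref{A}.

\end{document}
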